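# Exact solution of the hard to soft edge transition for the Muttalib-Borodin ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the hard to soft edge transition of the Muttalib-Borodin ensemble with quadratic potential in closed form, for every real $\theta>1$. The transition is governed by one Schrödinger operator. Its spectrum is exactly $\{0,1,2,\dots\}$, and its potential approaches a different parabola at each end of the real line. We express the potential and the limiting correlation kernel through an explicit Gelfand-Levitan operator, and we solve the connection problem between the two ends. For $\theta=p/q$ we obtain a real pole-free solution of the Noumi-Yamada system of type $A^{(1)}_{p+q-1}$, and a self-similar solution of the Drinfeld-Sokolov equations of that type. For integer $\theta$ we identify it with the model Riemann-Hilbert problem of Wang and Xu. This proves their conjecture, which was known for $\theta=2$. For irrational $\theta$ the operator has no such reduction.

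## 1 Introduction

Let $\theta>1$, $\alpha>-1$ and $t\in\mathbb R$. We study particles $0<x_1<\dots<x_n$ with density
$$\frac1{Z_n(t)}\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{i=1}^n x_i^\alpha e^{tx_i-x_i^2/2}.\tag{1.1}$$
Up to a dilation, this is the Laguerre type Muttalib-Borodin (MB) ensemble [Mu, Bo] with a quadratic potential. It is determinantal, with the kernel $K_n$ in (2.1). Claeys and Romano [CR] showed that the equilibrium measure detaches from the origin when $t/\sqrt n$ passes $2/\sqrt\theta$. We put $t_n=2\sqrt{n/\theta}$ and work in the window $t=t_n+\tau$.

The hard edge limit was found by Borodin [Bo]. Its universality was proved in [KM, Mo, WZ] when $\theta$ or $1/\theta$ is an integer, and in [Wa] for real $\theta$. For $\theta=1$ the transition to a soft edge is described by the Painlevé XXXIV equation [CK].

Wang and Xu [WX] obtained the transition kernel for integer $\theta\ge2$ and proved that it is universal. They define it by a Riemann-Hilbert (RH) problem of size $\theta+1$, whose solution exists but is not explicit. For $\theta=2$ they derived Chazy and Painlevé IV equations; see [WX2] for a related model. They conjectured [WX, Remark 1.12] that every integer $\theta$ leads to a similarity reduction of the Drinfeld-Sokolov hierarchy of type $A^{(1)}_\theta$ [DS, LWZ].

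We show that, for all real $\theta>1$, the transition reduces to a second order equation whose spectral data are Gamma functions. Both an explicit solution and the conjecture follow from this.

### 1.1 Statement of main results

Put
$$\nu_l=\alpha+1+l\theta,\quad a(\lambda)=\frac{\lambda+\alpha+1}{\theta},\quad \omega_\pm=\frac{\theta}{\theta\mp1},\quad w_\pm(\lambda)=\frac{\Gamma(a(\lambda))^{\pm1}}{\sqrt{2\pi}\,\Gamma(\lambda+1)},$$
$$U^0_+(\tau)=\frac{\omega_+^2\tau^2}4+\frac{\alpha+1-\theta}{\theta-1},\qquad U^0_-(\tau)=\frac{\omega_-^2\tau^2}4-\frac{\alpha+1}{\theta+1}.$$
Let $D_\mu$ be the parabolic cylinder function. The equation $-\chi''+U^0_\pm\chi=\lambda\chi$ has the solution
$$\chi_\pm(\tau,\lambda)=c_\pm D_{\mu_\pm}(\pm\sqrt{\omega_\pm}\,\tau),\qquad \mu_\pm=\lambda\mp(a-\tfrac12),\qquad c_\pm=\omega_\pm^{\mu_\pm/2}\Big(\frac{\theta^{a-1/2}}{\sqrt{2\pi}}\Big)^{\pm1/2},$$
which decays at $\pm\infty$. Write $\langle\cdot,\cdot\rangle$ for the bilinear pairing on $L^2(\tau,\infty)$. For real $\varphi$, consider the quadratic form
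$$\langle\varphi,\Omega_\tau\varphi\rangle=\sum_{k=0}^\infty w_+(k)\,\langle\varphi,\chi_+(\cdot,k)\rangle^2.\tag{1.2}$$

**Theorem 1.1.** Let $\theta>1$ and $\alpha>-1$.

1. For each real $\tau$, (1.2) defines a bounded, positive, invertible operator $\Omega_\tau=I+F$ on $L^2(\tau,\infty)$. Here $F$ is Hilbert-Schmidt. Its kernel is continuous, independent of $\tau$, and given by (5.2). The function
$$U(\tau)=U^0_+(\tau)+2\frac{d}{d\tau}F(\tau,\tau)-2\frac{d^2}{d\tau^2}\log\det\nolimits_2\Omega_\tau\tag{1.3}$$
is real analytic on $\mathbb R$, and
$$U(\tau)=U^0_\pm(\tau)+O(\tau^{-2}),\qquad\tau\to\pm\infty.\tag{1.4}$$
2. The operator $H=-\partial_\tau^2+U$ on $L^2(\mathbb R)$ has spectrum $\{0,1,2,\dots\}$. For $\lambda\in\mathbb C$, the equation $H\psi=\lambda\psi$ has solutions $\psi_\pm(\tau,\lambda)=\chi_\pm(\tau,\lambda)(1+O(\tau^{-2}))$ as $\tau\to\pm\infty$. For $k=0,1,2,\dots$ they satisfy
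$$\operatorname{Wr}(\psi_+,\psi_-)=\frac{\sqrt{2\pi}}{\Gamma(-\lambda)},\qquad \psi_-(\tau,k)=(-1)^k\Gamma(a(k))\psi_+(\tau,k),\qquad \|\psi_\pm(\cdot,k)\|^{-2}_{L^2(\mathbb R)}=w_\pm(k).\tag{1.5}$$
3. We have $\psi_+(\tau,\lambda)=\big(\Omega_\tau^{-1}\chi_+(\cdot,\lambda)\big)(\tau)$, and
$$\int_\tau^\infty\psi_+(\sigma,\lambda)\psi_+(\sigma,\lambda')\,d\sigma=\langle\chi_+(\cdot,\lambda),\Omega_\tau^{-1}\chi_+(\cdot,\lambda')\rangle.\tag{1.6}$$

Thus $H$ is isospectral to the harmonic oscillator, but has frequency $\omega_-$ on the hard edge side and $\omega_+$ on the soft edge side. The two are linked by $\omega_+^{-1}+\omega_-^{-1}=2$.

Define
$$\phi(\tau,x)=\sum_{k\ge0}\frac{x^k}{k!}\psi_+(\tau,k),\qquad \tilde\phi(\tau,y)=\sum_{l\ge0}\frac{(-y^\theta)^l}{l!}\psi_+(\tau,-\nu_l).$$
Let $\phi^0,\tilde\phi^0$ be the same series with $\chi_+$ in place of $\psi_+$.

**Theorem 1.2.** Let $t=t_n+\tau$ and $\delta_n=n^{-1/(2\theta)}$. As $n\to\infty$, uniformly for $\tau$ in compact subsets of $\mathbb R$,
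$$\operatorname{Var}(x_1+\dots+x_n)=\frac{t^2}8+\frac n2-\frac14-\frac12U(\tau)+o(1),$$
and $\delta_nK_n(\delta_nx,\delta_ny)\to K^{(\tau)}(x,y)$, where
$$K^{(\tau)}(x,y)=\frac{\theta y^\alpha}{\sqrt{2\pi}}\int_\tau^\infty\phi(\sigma,x)\tilde\phi(\sigma,y)\,d\sigma=\frac{\theta y^\alpha}{\sqrt{2\pi}}\,\langle\phi^0(\cdot,x),\Omega_\tau^{-1}\tilde\phi^0(\cdot,y)\rangle.\tag{1.7}$$
After division by $y^\alpha$, the convergence is locally uniform on $[0,\infty)^2$. In particular, $\mathbb P(x_1>\delta_ns)\to\det(I-K^{(\tau)})_{L^2(0,s)}$.

We turn to integrability. Indicating the dependence on $\alpha$, put
$$f_\alpha=\partial_\tau\log\psi^\alpha_+(\tau,0),\qquad h_\alpha=\partial_\tau\log\psi^\alpha_+(\tau,-\alpha-1).$$

**Theorem 1.3.** In parts 1 and 2, let $\theta=p/q$ with positive integers $p,q$, and let $N=p+q$.

1. The functions
$$(v_0,\dots,v_{N-1})=(-f_\alpha,\dots,-f_{\alpha+p-1},\;h_{\alpha+(q-1)\theta},\dots,h_{\alpha+\theta},h_\alpha)$$
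are real analytic on $\mathbb R$. With indices modulo $N$, they solve
$$(v_j+v_{j+1})'=v_{j+1}^2-v_j^2+\varepsilon_j,\qquad \sum_jv_j=\frac{p\tau}2,\tag{1.8}$$
$$(\varepsilon_0,\dots,\varepsilon_{N-1})=(\underbrace{1,\dots,1}_{p-1},\ \theta-\alpha-p,\ \underbrace{\theta,\dots,\theta}_{q-1},\ \alpha+1).$$
As $\tau\to-\infty$, every $v_j$ is $\omega_-\tau/2+O(1/\tau)$. As $\tau\to+\infty$, $v_j=\omega_+\tau/2+O(1/\tau)$ for $j<p$, and $v_j=-\omega_+\tau/2+O(1/\tau)$ for $j\ge p$.
2. Let $\mathcal L=(\partial+v_{N-1})\cdots(\partial+v_0)$. Then
$$H\phi=x\partial_x\phi,\qquad \mathcal L\phi=(-\sqrt\theta)^qx^p\phi,\qquad[H,\mathcal L]=-p\mathcal L.\tag{1.9}$$
The operator $L=e^{\omega_-\tau^2/4}\mathcal Le^{-\omega_-\tau^2/4}$ has the form $\partial^N+\sum_{i=2}^Nu_i\partial^{N-i}$, and
$$[(L^{2/N})_+,L]=\omega_-\sum_{i=2}^N(\tau u_i'+iu_i)\,\partial^{N-i}.\tag{1.10}$$
3. If $\theta$ is irrational, no nonzero differential operator $\mathcal L$ with smooth coefficients on $\mathbb R$ satisfies $[H,\mathcal L]=-d\mathcal L$ with a constant $d\neq0$.

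System (1.8) is the periodic dressing chain [VS, Ad]. In the variables $v_j+v_{j+1}$ it is the Noumi-Yamada system of type $A^{(1)}_{N-1}$ [NY]; see [Ta, Section 2.2]. It is equivalent to Painlevé IV for $N=3$ and to Painlevé V for $N=4$.

Equation (1.10) is the similarity reduction of the Drinfeld-Sokolov hierarchy of type $A^{(1)}_{N-1}$, in scalar form. It says that the coefficients $s^iu_i(st_1)$, with $s=(1-2\omega_-t_2)^{-1/2}$, solve the flow $\partial_{t_2}L=[(L^{2/N})_+,L]$.

**Theorem 1.4.** Let $\theta\ge2$ be an integer, and take $p=\theta$, $q=1$. Let $\vec y$ be the top row of the solution $\Phi^{(\tau)}(\xi)$ of [WX, RH problem 1.8]. Put $\hat H=e^{\omega_-\tau^2/4}He^{-\omega_-\tau^2/4}$ and $\beta=(\theta-2\alpha-2)/(\theta+1)$. Then
$$L\vec y=-\xi\vec y,\qquad \hat H\vec y=(\theta\xi\partial_\xi+\beta/2)\vec y.$$
The limit function $\phi^{(\tau)}(x)$ of [WX] is a constant multiple of $e^{\omega_-\tau^2/4}\phi(\tau,\theta^{-1/(2\theta)}x)$.

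This proves the conjecture of Wang and Xu, and Theorem 1.1 specifies which solution of the reduction occurs.

The quadratic potential belongs to the class treated in [WX]. So for integer $\theta$, (1.7) describes their universal point process, up to the dilation by $\theta^{1/(2\theta)}$. We do not address universality for other values of $\theta$.

### 1.2 Model problem

The size of the RH problem in [WX] grows with $\theta$. We replace it by an interpolation problem for two entire functions. For $\lambda=-z^2$ and $|\arg z|<\pi$, put
$$\mathcal G(z)=(2\pi)^{-1/4}\big(z/\sqrt\theta\big)^{1/2-a(\lambda)}e^{\lambda/(2\theta)},\qquad T_\pm(\tau,z)=2^{-1/2}z^\lambda e^{-\lambda/2}\mathcal G(z)^{\pm1}e^{\mp\tau z}.$$

**Problem 1.5.** Given $\tau\in\mathbb R$, find entire functions $\psi_\pm(\lambda)$ such that:

1. $\psi_-(k)=(-1)^k\Gamma(a(k))\psi_+(k)$ for $k=0,1,2,\dots$;
2. $\psi_\pm(\lambda)=\chi_\pm(\tau,\lambda)+O(|T_\pm(\tau,z)/z|)$ as $\lambda\to\infty$, uniformly in all directions, where $\operatorname{Re}z\ge0$.

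**Theorem 1.6.** Problem 1.5 has a unique solution for every real $\tau$, namely the pair $\psi_\pm(\tau,\cdot)$ of Theorem 1.1.

### 1.3 Strategy and organization

The partition function of (1.1) is a Wronskian of parabolic cylinder functions. It therefore defines an $n$-fold Darboux transform of the harmonic oscillator (Section 2). The transformation keeps the spectrum and changes the norming constants explicitly, and these constants converge after normalization. In Section 3, a vanishing lemma and a compactness argument turn this into convergence of the solutions. Section 4 treats the spectrum and the kernel, Section 5 completes the proofs of Theorems 1.1, 1.2 and 1.6, and Section 6 proves Theorems 1.3 and 1.4.

Several ideas come from earlier work.

- For $\theta=1$, the Wronskian structure underlies the Painlevé IV theory of [FW].
- Deformations of the oscillator through its norming constants go back to McKean and Trubowitz [MT]. Dressing chains with equally spaced spectra are studied in [VS, Ad].
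- Takasaki [Ta] noted that the $N\times N$ and $2\times2$ Lax pairs of the chain are formally related by a Mellin transform.
- Problem 1.5 resembles the coupling problem of [Ec2]. That theory assumes $\sum|\lambda_k|^{-1}<\infty$, which fails here.
- Section 5 follows the scheme of Gelfand and Levitan [GL].

**Notations.** Throughout, $\lambda=-z^2$, $\mathbb N_0=\{0,1,2,\dots\}$ and $W(\lambda)=\sqrt{2\pi}/\Gamma(-\lambda)$. We write $\operatorname{Wr}(f,g)=fg'-f'g$. A prime or $\partial$ is a derivative in $t$ or $\tau$. The symbol $\det_2$ is the regularized Fredholm determinant. The facts we use about $D_\lambda$ are listed in Appendix A.

## 2 The finite ensemble as a Darboux transform

Let
$$g_l(t)=\int_0^\infty x^{\nu_l-1}e^{tx-x^2/2}dx=\Gamma(\nu_l)e^{t^2/4}D_{-\nu_l}(-t),\qquad m=\big(g_l^{(i)}\big)_{i,l=0}^{n-1}.$$
By Andréief's identity, $Z_n=\det m>0$. The correlation kernel is [Bo]
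$$K_n(x,y)=\sum_{i,l=0}^{n-1}x^ie^{tx-x^2/2}(m^{-1})_{li}\,y^{\nu_l-1}.\tag{2.1}$$
Put
$$A_nf=\operatorname{Wr}(g_0,\dots,g_{n-1},f)/Z_n,\qquad \mathsf A_n=e^{-t^2/4}A_ne^{t^2/4},\qquad g_l^*=(m^{-1})_{l,n-1}.$$

By Crum's theorem [Cr], $\mathsf A_n$ maps solutions of $-f''+(t^2/4-1/2)f=\lambda f$ to solutions of $-f''+U_nf=\lambda f$, where
$$U_n=\frac{t^2}4+n-\frac12-2(\log Z_n)''.\tag{2.2}$$
It multiplies Wronskians by $\prod_{l<n}(\lambda+\nu_l)$. Also $e^{t^2/4}g_l^*$ solves the new equation with $\lambda=-\nu_l$.

With $t=t_n+\tau$ and $\Lambda_n(\lambda)=(\theta^n(n-1)!\,n^{a(\lambda)})^{1/2}$, define
$$\psi^{(n)}_+(\tau,\lambda)=\frac{(-1)^n\mathsf A_n[D_\lambda(t)]}{\Lambda_n(\lambda)},\qquad \psi^{(n)}_-(\tau,\lambda)=\frac{(-1)^n\Lambda_n(\lambda)\,\mathsf A_n[D_\lambda(-t)]}{\prod_{l<n}(\lambda+\nu_l)}.$$
These functions are entire in $\lambda$, because $\mathsf A_n$ annihilates $D_{-\nu_l}(-t)$. They are meromorphic in $\tau$. With $P_n(\lambda)=\Lambda_n(\lambda)^{-2}\prod_{l<n}(\lambda+\nu_l)$, we have
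$$\operatorname{Wr}(\psi^{(n)}_+,\psi^{(n)}_-)=W(\lambda),\qquad P_n(k)\psi^{(n)}_-(\tau,k)=(-1)^k\psi^{(n)}_+(\tau,k)\quad(k\in\mathbb N_0).\tag{2.3}$$

We have $g_l\sim\sqrt{2\pi}\,t^{\nu_l-1}e^{t^2/2}$ at $+\infty$ and $g_l\sim\Gamma(\nu_l)|t|^{-\nu_l}$ at $-\infty$, with differentiable expansions. So the coefficients of $\mathsf A_n$ grow polynomially, and $\psi^{(n)}_\pm$ has Gaussian decay at $\pm\infty$. Evaluating the Wronskians of the powers $t^{\nu_l-1}$ gives, as $t\to+\infty$,
$$(-1)^n\mathsf A_nD_\lambda\sim t^{n+\lambda}e^{-t^2/4},\qquad g_l^*\sim\frac{(-1)^{n-1-l}\,t^{n-\nu_l}e^{-t^2/2}}{\sqrt{2\pi}\,\theta^{n-1}\,l!\,(n-1-l)!}.$$
A decaying solution is unique up to a constant, so
$$e^{t^2/4}g_l^*=\frac{(-1)^{n-1-l}\Lambda_n(-\nu_l)\,\psi_+^{(n)}(\tau,-\nu_l)}{\sqrt{2\pi}\,\theta^{n-1}\,l!\,(n-1-l)!}.\tag{2.4}$$

The substitution $\alpha\to\alpha+1$ turns $g_l$ into $g_l'$, and $\alpha\to\alpha+\theta$ turns it into $g_{l+1}$. Hence, up to positive constants,
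$$\psi^{(n)}_+(\tau,0)\propto e^{-t^2/4}\frac{Z_{n,\alpha+1}}{Z_{n,\alpha}},\qquad \psi^{(n)}_+(\tau,-\nu_0)\propto e^{t^2/4}\frac{Z_{n-1,\alpha+\theta}}{Z_{n,\alpha}}.\tag{2.5}$$

**Lemma 2.1.** We have
$$\delta_nK_n(\delta_nx,\delta_ny)=\frac{\theta y^\alpha}{\sqrt{2\pi}}\sum_{k\ge0}\sum_{l<n}\frac{(n-1)!}{(n-1-l)!\,n^l}\,\frac{x^k(-y^\theta)^l}{k!\,l!}\int_\tau^\infty\psi^{(n)}_+(\sigma,k)\psi^{(n)}_+(\sigma,-\nu_l)\,d\sigma.$$

*Proof.* Put $\kappa_l[f]=\sum_i(m^{-1})_{li}f^{(i)}$. Differentiating the relation $m\kappa=(f,\dots,f^{(n-1)})^T$ gives $\kappa_l[f]'=g_l^*A_nf$.

The function $f_k=e^{t^2/4}D_k$ is a polynomial, and the entries of $m^{-1}$ have Gaussian decay at $+\infty$. So $\kappa_l[f_k]=-\int_t^\infty g_l^*A_nf_k$. By (2.1) and (A.1),
$$K_n(x,y)=\sum_{k\ge0}\sum_{l<n}\frac{x^k}{k!}\,y^{\nu_l-1}\kappa_l[f_k].$$
Now insert (2.4), and use $\Lambda_n(k)\Lambda_n(-\nu_l)=\theta^n(n-1)!\,n^{(a(k)-l)/2}$. ∎

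The monic biorthogonal polynomial $p_n$ satisfies $p_n(x)e^{tx-x^2/2}=A_ne^{tx-x^2/2}$. So (A.1) also gives
$$\big(p_n(X)e^{tX-X^2/2}\big)\big|_{X=\delta_nx}=(-1)^ne^{t^2/4}\Lambda_n(0)\sum_{k\ge0}\frac{x^k}{k!}\psi_+^{(n)}(\tau,k).\tag{2.6}$$

## 3 Solvability of Problem 1.5 via a vanishing lemma

### 3.1 The normalizing function

Put
$$G_n(z)=\Lambda_n(\lambda)^{-1}e^{-t_nz}\prod_{l<n}(z+\sqrt{\nu_l}),\qquad\text{so that}\qquad G_n(z)G_n(-z)=P_n(\lambda).$$
By Gauss's formula, $P_n\to P_\infty:=1/\Gamma(a(\lambda))$.

**Lemma 3.1.** The $G_n$ converge locally uniformly to an entire function $G_\infty$, whose zeros are the points $-\sqrt{\nu_l}$. The following estimates hold, with $C$ independent of $n\le\infty$.

1. $G_\infty(z)=\mathcal G(z)(1+O(1/z))$ as $z\to\infty$ with $|\arg z|\le5\pi/6$.
2. $\big|\log|G_n(z)/G_n(-z)|\big|\le\frac\pi\theta|\operatorname{Im}\lambda|+C|z|$ for $|z|\ge1$ and $\frac\pi6\le|\arg z|\le\frac\pi3$.
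3. $|G_n(iy)|\le e^{C(1+y^2)}$ and $G_n(y)\le e^{C(1+y^2)}G_\infty(y)$ for $y>0$.

*Proof.* Let $\mathcal E(s)=(1+s)e^{-s+s^2/2}$. Then $G_n(z)=e^{Q_n(z)}\prod_{l<n}\mathcal E(z/\sqrt{\nu_l})$, where
$$Q_n(z)=\tfrac12\log P_n(0)+z\Big(\sum_{l<n}\nu_l^{-1/2}-t_n\Big)+\frac{z^2}2\Big(\frac{\log n}\theta-\sum_{l<n}\nu_l^{-1}\Big).$$
The coefficients of $Q_n$ converge, and $\sum\nu_l^{-3/2}<\infty$. This proves the convergence. Part 3 follows from $|\mathcal E(iy)|\le1\le\mathcal E(y)$.

For part 1, apply the trapezoidal rule to $\sum_{l<n}\log(z+\sqrt{\nu_l})$. The second $\nu$-derivative of $\log(z+\sqrt\nu)$ is $O(\nu^{-3/2}|z|^{-1})$, so the error is $O(1/z)$ uniformly in $n$. A primitive is $(\nu-z^2)\log(z+\sqrt\nu)-\nu/2+z\sqrt\nu$. Up to $O(1/z)$ and a term that vanishes as $n\to\infty$, the sum is therefore
$$\frac1\theta\Big[\frac{\nu_n-z^2}2\log\nu_n-\frac{\nu_n}2+2z\sqrt{\nu_n}-\frac{z^2}2-(\nu_0-z^2)\log z\Big]+\frac12\log z-\frac14\log\nu_n.$$
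Subtracting $t_nz+\log\Lambda_n$ and using Stirling's formula leaves $\log\mathcal G(z)$.

For part 2, we may assume $\arg z>0$. The logarithm equals $\sum_{l<n}\ell(z/\sqrt{\nu_l})+O(|z|)$, where $\ell(s)=\log|\mathcal E(s)/\mathcal E(-s)|$. For $s=re^{i\vartheta}$,
$$\partial_r\ell=2r^2\,\frac{\cos3\vartheta-r^2\cos\vartheta}{|1-s^2|^2}\le0,\qquad \frac\pi6\le\vartheta\le\frac\pi3.$$
So each partial sum lies between $0$ and the full sum. By part 1, the full sum is $-\pi|\operatorname{Im}\lambda|/\theta+O(|z|)$. ∎

### 3.2 Four sectorial functions

Fix $n\le\infty$ and $\tau\in\mathbb C$. Write $G(z)=G_n(z)e^{-\tau z}$ and $S(\lambda)=D_\lambda(0)$. Let $u=(u_-,u_+)$ be a pair of entire functions with
$$P_n(k)u_-(k)=(-1)^ku_+(k),\qquad k\in\mathbb N_0.\tag{3.1}$$
Define
$$X_0(z)=\frac{G(z)u_-(\lambda)}{S(\lambda)},\qquad X_2(z)=\frac{u_+(\lambda)}{G(-z)S(\lambda)},\qquad X_{\pm1}(z)=\frac{X_0(z)-e^{\mp\pi i\lambda}X_2(z)}{1-e^{\mp\pi i\lambda}}.$$
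The zeros of $S(\lambda)(1-e^{\mp\pi i\lambda})$ off the negative axis are simple and lie in $\mathbb N_0$. They are cancelled because of (3.1). So $X_J$ is holomorphic near the sector
$$\Sigma_J=\{i^J\zeta:\ |\zeta|\ge1,\ |\arg\zeta|\le\pi/3\},\qquad J=0,\pm1,2.$$
Put $\|u\|=\max_J\sup_{\Sigma_J}|X_J|$. Let $\mathcal V_{n,\tau}$ be the space of pairs that satisfy (3.1) and $\|u\|<\infty$.

The pair can be recovered from the $X_J$. If $|\arg z|\le\pi/3$, then
$$u_-=S\,X_0(z)/G(z),\qquad u_+=S\,G(z)X_2(-z).\tag{3.2}$$
If $|\arg\lambda|\le2\pi/3$ and $\zeta=i\sqrt\lambda$, then, with $\tilde S$ as in (A.2),
$$\begin{aligned}u_-&=\tfrac12\tilde S\,\big[e^{\pi i\lambda/2}X_1(\zeta)/G(\zeta)+e^{-\pi i\lambda/2}X_{-1}(-\zeta)/G(-\zeta)\big],\\ u_+&=\tfrac12\tilde S\,\big[e^{-\pi i\lambda/2}G(-\zeta)X_1(\zeta)+e^{\pi i\lambda/2}G(\zeta)X_{-1}(-\zeta)\big].\end{aligned}\tag{3.3}$$
Both formulas follow from $S(1-e^{\mp\pi i\lambda})=\pm i\tilde Se^{\mp\pi i\lambda/2}\sin\pi\lambda$.

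**Lemma 3.2.** Each $u\in\mathcal V_{n,\tau}$ determines a number $X_\infty(u)$ such that
$$|X_J(z)-X_\infty(u)|\le C\|u\|/|z|\qquad\text{on }\Sigma_J,\text{ for all }J.$$
The constant is uniform in $n\le\infty$ and in bounded $\tau\in\mathbb C$.

*Proof.* Let $z\in\Sigma_J\cap\Sigma_{J'}$, with $J$ even and $J'$ odd. Let $\epsilon$ be whichever of $e^{\pm\pi i\lambda}$ has modulus less than one. The definitions give
$$X_{J'}(z)-X_J(z)=\frac{\epsilon}{1-\epsilon}\Big(X_J(z)-\frac{G(z)}{G(-z)}X_{2-J}(-z)\Big).$$
Here $|\epsilon|=e^{-\pi|\operatorname{Im}\lambda|}$ and $|\operatorname{Im}\lambda|\ge\frac{\sqrt3}2|z|^2$. By Lemma 3.1(2), and **because $\theta>1$**, the difference is $O(\|u\|e^{-c|z|^2})$ with $c>0$.

We finish by the Cauchy-Heine argument. Take smooth functions $\eta_J$ supported in $\Sigma_J$, with bounded gradients and with $\sum\eta_J=1$ for $|z|\ge2$. The function $X=\sum\eta_JX_J$ is bounded. Both $\bar\partial X$ and, on $\Sigma_J$, $X-X_J$ are $O(\|u\|e^{-c|z|^2})$. By Liouville's theorem, $X$ is a constant plus the Cauchy transform of $\bar\partial X$. That transform is $O(\|u\|/|z|)$. ∎

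**Lemma 3.3.** If $Z_n(t_n+\tau)\ne0$, then $\psi^{(n)}(\tau,\cdot)\in\mathcal V_{n,\tau}$ and $X_\infty=1$.

*Proof.* Let $X^0_J$ be the functions attached to the pair $(D_\lambda(-t),D_\lambda(t))$, with $G=e^{-tz}$. By (A.5), $e^{tz}X^0_J$ equals
$$\frac{D_\lambda(-t)}{D_\lambda(0)},\qquad\frac{D_\lambda(t)}{D_\lambda(0)},\qquad\frac{D_{-\lambda-1}(\mp it)}{D_{-\lambda-1}(0)}$$
for $J=0$, $2$ and $\pm1$ respectively. By (A.4), $X^0_J=1+O(1/z)$ on $\Sigma_J$, locally uniformly in $t\in\mathbb C$. For the pair $\psi^{(n)}$, the definitions give
$$X_J=\frac{e^{-tz}\mathsf A_n[e^{tz}X^0_J]}{\prod_{l<n}(z-\sqrt{\nu_l})}.$$
This tends to $1$, since $\mathsf A_n$ is monic of order $n$. ∎

Now let $u\in\mathcal V_{\infty,\tau}$. Inserting Lemmas 3.1(1) and 3.2 and the formulas (A.3) into (3.2) and (3.3), we obtain
$$u_\pm=\begin{cases}T_\pm(\tau,z)\,(X_\infty+O(1/z)),&\operatorname{Re}\lambda\le0,\\[2pt] T_\pm(\tau,z)\,(X_\infty+O(1/z))+T_\pm(\tau,-z)\,(X_\infty+O(1/z)),&\operatorname{Re}\lambda\ge0,\end{cases}\tag{3.4}$$
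where $\operatorname{Re}z\ge0$.

The functions $\chi_\pm$ satisfy (3.4) with $X_\infty=1$. To see this, apply (3.2) and (3.3) to the oscillator pair, with $\mu_\pm$ in place of $\lambda$, and use
$$c_\pm\,2^{-1/2}(-\mu_\pm)^{\mu_\pm/2}e^{-\mu_\pm/2}=T_\pm(0,z)(1+O(1/\lambda)).$$

For real $\tau$ and $\operatorname{Re}\lambda\ge0$, the second term of (3.4) is dominated by the first. Indeed,
$$|T_\pm(\tau,-z)/T_\pm(\tau,z)|=e^{-\pi|\operatorname{Im}\lambda|/\omega_\pm\,\pm\,2\tau\operatorname{Re}z},\qquad \operatorname{Re}z\le|\operatorname{Im}\lambda|/|z|.$$
Hence, for real $\tau$ and uniformly in all directions,
$$\chi_\pm=O(|T_\pm|),\qquad u_\pm=X_\infty(u)\chi_\pm+O(|T_\pm/z|).\tag{3.5}$$

### 3.3 The vanishing lemma

**Lemma 3.4.** Let $\tau\in\mathbb R$. If entire functions $u_\pm=O(|T_\pm/z|)$ satisfy (3.1) with $n=\infty$, then $u_\pm=0$.

*Proof.* On the circles $|\lambda|\in\mathbb N_0+\frac12$, Stirling's formula gives
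$$|T_+T_-|=\tfrac12|z^{2\lambda}e^{-\lambda}|\le C|W(\lambda)/z|.$$
So $u_-(\lambda)\overline{u_+(\bar\lambda)}/W(\lambda)=O(|\lambda|^{-3/2})$ on these circles, and the sum of its residues is zero. By (3.1), the residue at $k$ is $-w_+(k)|u_+(k)|^2$. These residues all have the same sign, so $u_\pm(k)=0$ for every $k$.

Then $u_\pm\chi_\mp/W$ is entire, and it is $O(1/\lambda)$ on the circles. Hence it vanishes. ∎

### 3.4 Convergence

**Proposition 3.5.** Each compact real interval has a complex neighbourhood $\mathcal N$ with the following properties.

1. For large $n$, $\psi^{(n)}$ is holomorphic in $\tau\in\mathcal N$, and $\|\psi^{(n)}(\tau,\cdot)\|\le C$.
2. The $\psi^{(n)}_\pm$ converge locally uniformly on $\mathcal N\times\mathbb C$. For real $\tau$, the limit $\psi_\pm$ is the unique solution of Problem 1.5.
3. For real $\tau$, fixed $j\ge0$ and $\lambda\to\infty$,
$$\partial^j(\psi_\pm-\chi_\pm)=O(|z|^{j-1}|T_\pm|),\qquad \partial^j\psi_\pm=O(|z|^j|T_\pm|),\qquad \psi_\pm\mp\psi_\pm'/z=2T_\pm(1+O(1/z)).\tag{3.6}$$
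The last relation also holds for $\chi_\pm$.

*Proof.* We claim that there are $\mathcal N$, $n_0$ and $C$ such that
$$\|u\|\le C|X_\infty(u)|\qquad\text{for all }n\ge n_0,\ \tau\in\mathcal N,\ u\in\mathcal V_{n,\tau}.$$
Suppose not. Then there are $n_i\to\infty$, $\tau_i\to\tau\in\mathbb R$ and $u^i\in\mathcal V_{n_i,\tau_i}$ with $\|u^i\|=1$ and $X_\infty(u^i)\to0$.

By (3.2), (3.3) and the maximum principle, the $u^i$ are locally uniformly bounded. Pass to a locally uniform limit $u$. The functions $X^i_J$ then converge locally uniformly to those of $u$; at the removable singularities this follows from the maximum principle.

By Lemma 3.2, $u\in\mathcal V_{\infty,\tau}$ and $X_\infty(u)=0$. So $u=0$, by (3.5) and Lemma 3.4. Thus $X^i_J\to0$ locally uniformly. Since also $|X^i_J|\le|X_\infty(u^i)|+C/|z|$, we get $\|u^i\|\to0$. This contradiction proves the claim.

By Lemma 3.3, $\|\psi^{(n)}(\tau,\cdot)\|\le C$ for $\tau\in\mathcal N$ outside a discrete set. So the poles in $\mathcal N$ are removable, and part 1 follows.

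For real $\tau$, every subsequential limit solves Problem 1.5, by Lemma 3.2 and (3.5). The solution is unique by Lemma 3.4. Vitali's theorem now gives part 2.

The terms $O(1/z)$ in (3.4), for $\psi$ and for $\chi$, are holomorphic in $\tau\in\mathcal N$ and uniformly bounded there by $C/|z|$. By Cauchy's estimates they may be differentiated in $\tau$. This gives part 3. ∎

## 4 The spectrum of $H$ and the limit of the kernel

### 4.1 The limiting operator

We have $U_n(t_n+\tau)=\lambda+\partial^2\psi^{(n)}_-/\psi^{(n)}_-$. By (3.4), $\psi_-(\tau,\lambda)\neq0$ for large negative $\lambda$. So $U_n(t_n+\tau)$ converges locally uniformly to a real analytic function. From now on $U$ denotes this limit, and $H=-\partial^2+U$. We show in Section 5 that $U$ is given by (1.3).

Passing to the limit gives $H\psi_\pm=\lambda\psi_\pm$ and the first two identities in (1.5). Neither $\psi_+(\cdot,\lambda)$ nor $\psi_-(\cdot,\lambda)$ vanishes identically. For $\lambda\notin\mathbb N_0$ this holds because $W(\lambda)\ne0$. For $\lambda=k$, both would vanish together, and $W$ would have a double zero.

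By (2.5), each $-\partial^2+U_n$ has a positive solution at $\lambda=0$, so it is nonnegative. Hence $H\ge0$ on $C_c^\infty(\mathbb R)$. A semibounded Schrödinger operator is in the limit point case at $\pm\infty$ [Ha], so $H$ is essentially self-adjoint.

For finite $n$,
$$\int_\tau^\infty\psi_+^{(n)}(\sigma,\lambda)\psi_+^{(n)}(\sigma,\lambda')\,d\sigma=\frac{\operatorname{Wr}\big(\psi_+^{(n)}(\cdot,\lambda),\psi_+^{(n)}(\cdot,\lambda')\big)(\tau)}{\lambda'-\lambda}.\tag{4.1}$$
The right side is entire in $(\lambda,\lambda')$ and converges as $n\to\infty$. Taking $\lambda'=\bar\lambda$, Fatou's lemma shows that $\psi_+$ is square integrable at $+\infty$. By the limit point property, (4.1) then holds for $\psi_+$ as well. The same argument applies to $\psi_-$ at $-\infty$.

The Green function of $H$ is therefore $\psi_-(\sigma,\lambda)\psi_+(\tau,\lambda)/W(\lambda)$ for $\sigma\le\tau$. It is meromorphic in $\lambda$, with poles exactly on $\mathbb N_0$. Its polar part at $k$ is
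$$\frac{w_+(k)\psi_+(\sigma,k)\psi_+(\tau,k)}{k-\lambda}.$$
This determines the spectrum and proves the last identity in (1.5).

### 4.2 The limit of the kernel

The variance formula in Theorem 1.2 is (2.2), since $(\log Z_n)''=\operatorname{Var}(\sum x_i)$.

Combining Proposition 3.5(1), formulas (3.2) and (3.3), and Lemma 3.1(1, 3), we get
$$|\psi_+^{(n)}(\tau,k)|\le C^{k+1}\sqrt{k!},\qquad |\psi_+^{(n)}(\tau,-\nu_l)|\le C^{l+1}\nu_l^{-\nu_l(1-1/\theta)/2}\le C_1^{l+1},\tag{4.2}$$
uniformly in large $n$ and in $\tau\in\mathcal N$. By Cauchy's estimates, such bounds hold for the $\tau$-derivatives too.

By (4.1), the $(k,l)$ term of the sum in Lemma 2.1 is thus $O\big(C^{k+l}|x|^k|y|^{l\theta}/(\sqrt{k!}\,l!)\big)$. Dominated convergence lets us pass to the limit term by term.

The series for $\phi$ and $\tilde\phi$ converge in $L^2(\tau,\infty)$. For $\phi$ this follows from (1.5). For $\tilde\phi$, note that $\|\psi_+(\cdot,-\nu_l)\|^2_{L^2(\tau,\infty)}\le C^{l+1}$, by (4.1), (3.6) and Cauchy's estimate in $\lambda$. So the limit is the first expression in (1.7). The gap probability converges by Hadamard's inequality.

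The bounds (4.2) also show that the sum in (2.6) tends to $\phi(\tau,x)$, locally uniformly in $x\in\mathbb C$.

## 5 The determinant formula and the asymptotics as $\tau\to\pm\infty$

We treat the sign $+$ and drop it from the notation. The argument uses only $\omega>1/2$. Since $\omega_->1/2$ as well, the reflection $\tau\mapsto-\tau$ gives the corresponding statements at $-\infty$. Write $\chi_\lambda=\chi(\cdot,\lambda)$ and $\hat\varphi(\lambda)=\langle\varphi,\chi_\lambda\rangle$.

### 5.1 Invertibility of $\Omega_\tau$

We use the following result [Ec1, Theorem 3.2 and Corollary 3.3]. Let $\psi(\cdot,\lambda)$ be a nontrivial real entire solution of a Schrödinger equation, square integrable at the limit point endpoint $+\infty$. Then $\varphi\mapsto\langle\varphi,\psi(\cdot,\lambda)\rangle$ is unitary from $L^2(\tau,\infty)$ onto the de Branges space $B(E)$, where $E(\lambda)=\psi(\tau,\lambda)-i\psi'(\tau,\lambda)$. The reproducing kernel of $B(E)$ is $\int_\tau^\infty\psi\psi$, and its norm is the $L^2$ norm of the spectral measure.

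The space $B(E)$ consists of the entire $f$ such that $f/E\in L^2(\mathbb R)$, and such that $f/E$ and $\overline{f(\bar\lambda)}/E$ have bounded type and nonpositive mean type in $\mathbb C_+$.

Apply this to $\psi$ and to $\chi$, obtaining $E$ and $E^0$. For $\operatorname{Im}\lambda\ge0$,
$$|E|^2=|\psi|^2+|\psi'|^2+2\operatorname{Im}\lambda\int_\tau^\infty|\psi|^2,$$
and similarly for $E^0$. So neither function vanishes in the closed upper half plane. By (3.6), for large $\lambda$ there,
$$|E|\ge|T|,\qquad|E^0|\ge|T|,\qquad|E-E^0|\le C|T|.$$
Thus $E/E^0$ is bounded above and below, and $B(E)=B(E^0)$ with equivalent norms.

Now $\langle\varphi,\Omega_\tau\varphi\rangle=\|\hat\varphi\|^2_{B(E)}$ and $\|\varphi\|=\|\hat\varphi\|_{B(E^0)}$. So $\Omega_\tau$ is bounded, positive and invertible. Computing the reproducing kernel of $B(E)$ in the variable $\varphi$ gives (1.6).

By (1.6), the norms of $\chi_\lambda$ and $\psi(\cdot,\lambda)$ in $L^2(\tau,\infty)$ are comparable uniformly in $\lambda$. The second expression in (1.7) follows, and Theorem 1.2 is proved for the limit potential $U$.

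### 5.2 The kernel $F$

The operator $H^0=-\partial^2+U^0$ has eigenvalues $\lambda^0_j$, determined by $\mu(\lambda^0_j)=j$. Put
$$r(\lambda)=\sqrt{2\pi\omega}\;w(\lambda)\,c(\lambda)^2\,\Gamma(\mu+1).$$
By (A.2), $r(\lambda_j^0)=\omega\,w(\lambda^0_j)\|\chi_{\lambda^0_j}\|^2_{L^2(\mathbb R)}$. For $\operatorname{Re}\lambda\ge1$, Stirling's formula gives
$$r(\lambda)=1+r_1/\lambda+O(\lambda^{-2}),\qquad|w(\lambda)T(0,z)^2|\le Ce^{\pi|\operatorname{Im}\lambda|/\omega},\tag{5.1}$$
with a real constant $r_1$.

Fix $b>\max(1,\lambda_0^0)$ that is neither an integer nor an eigenvalue of $H^0$. Let $\varphi\in C_c^\infty$ be real. We integrate
$$\frac1{2i}\,w\,\hat\varphi^2\,(\cot\pi\lambda-\cot\pi\mu)$$
around the half plane $\operatorname{Re}\lambda>b$.

Integration by parts gives $\hat\varphi=O(|\lambda|^{-M}|T(0,z)|e^{C\operatorname{Re}z})$ for every $M$. Away from its poles, the difference of cotangents is $O(e^{-2\pi\min(1,1/\omega)|\operatorname{Im}\lambda|})$. Since $2\min(1,1/\omega)>1/\omega$, large arcs that stay away from the poles contribute nothing in the limit.

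The residue theorem gives $\Omega_\tau=I+F$, where
$$\begin{aligned}F&=F^{(1)}+F^{(2)},\qquad F^{(1)}=r(H^0)\mathbf 1_{(b,\infty)}(H^0)-I,\\ F^{(2)}(\sigma,\sigma')&=\sum_{0\le k<b}w(k)\chi_k(\sigma)\chi_k(\sigma')+\frac1{2i}\int_{b+i\infty}^{b-i\infty}w(\lambda)(\cot\pi\lambda-\cot\pi\mu)\chi_\lambda(\sigma)\chi_\lambda(\sigma')\,d\lambda.\end{aligned}\tag{5.2}$$

**Lemma 5.1.** The kernel $F$ is continuous, and Hilbert-Schmidt on each half line $(\tau_0,\infty)$. The function $F(\tau,\tau)$ is $C^1$, and so is the map $\tau\mapsto F_\tau:=F(\cdot,\tau)\in L^2(\tau_0,\infty)$. As $\tau\to+\infty$,
$$F(\tau,\tau)=O(\tau^{-1}),\quad\tfrac d{d\tau}F(\tau,\tau)=O(\tau^{-2}),\quad\|F_\tau\|=O(\tau^{-3/2}),\quad\|\partial_\tau F_\tau\|=O(\tau^{-1/2}).$$

*Proof.* The integrand in (5.2) decays exponentially in $\lambda$, locally uniformly in $\sigma,\sigma'$. For $\operatorname{Re}\lambda=b$, the function $y=|\chi_\lambda|^2$ tends to zero at $+\infty$ and satisfies $y''\ge2(U^0-b)y$. By comparison, $y(\sigma)\le y(\sigma_0)e^{-c'(\sigma^2-\sigma_0^2)}$ for $\sigma\ge\sigma_0$, with $\sigma_0$ and $c'>0$ independent of $\lambda$. Also $\chi_\lambda'(\sigma)=-\int_\sigma^\infty(U^0-\lambda)\chi_\lambda$. So $F^{(2)}$ and its first derivatives have Gaussian decay in both variables.

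Let $R=(H^0+C)^{-1}$ with $C$ large. By (5.1), $F^{(1)}=r_1R+RBR$, where $B$ is a bounded function of $H^0$. The operator $R$ is Hilbert-Schmidt. Its kernel is $y_-(\sigma)y_+(\tau)$ for $\sigma\le\tau$, where $y_\pm$ are parabolic cylinder functions. At $+\infty$ they have differentiable expansions
$$y_\pm\sim C_\pm\tau^{\gamma_\pm}e^{\mp\omega\tau^2/4},\qquad\gamma_++\gamma_-=-1.$$
These give the four estimates for the kernel $R$. The estimates pass to $F^{(1)}$, because
$$F^{(1)}_\tau=(r_1+RB)R_\tau,\qquad F^{(1)}(\tau,\tau)=r_1R(\tau,\tau)+\int_{\mathbb R}R_\tau\,BR_\tau.\qquad∎$$

### 5.3 Proof of Theorems 1.1 and 1.6

For a continuous $u\in L^2(\tau_0,\infty)$ and $\tau>\tau_0$, put
$$[u]=(\Omega_\tau^{-1}u)(\tau)=u(\tau)-\langle F_\tau,\Omega_\tau^{-1}u\rangle.$$
Apply the Schur complement formula to the splitting $(\tau,\tau')\cup(\tau',\infty)$, and let $\tau'-\tau\to0$. This gives the standard identities
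$$\frac d{d\tau}\langle u,\Omega_\tau^{-1}v\rangle=-[u][v],\qquad\frac d{d\tau}\log\det\nolimits_2\Omega_\tau=\langle F_\tau,\Omega_\tau^{-1}F_\tau\rangle.\tag{5.3}$$
Differentiating (1.6), we find $\psi(\tau,\lambda)=\pm[\chi_\lambda]$, with a sign independent of $\lambda$.

Let $z\to+\infty$. The function $z\chi_\lambda(\sigma)/\chi_\lambda(\tau)$ on $(\tau,\infty)$ is then an approximate identity at $\sigma=\tau$. Therefore
$$\frac{[\chi_\lambda]}{\chi_\lambda(\tau)}=1-\frac{\gamma(\tau)}z+o(1/z),\qquad\gamma(\tau):=[F_\tau]=F(\tau,\tau)-\langle F_\tau,\Omega_\tau^{-1}F_\tau\rangle.$$
By (3.4) the sign is $+$. This proves part 3 of Theorem 1.1.

By (3.4) and the Riccati equation,
$$\psi'/\psi=-z-\frac U{2z}+O(z^{-2}),\qquad\chi'/\chi=-z-\frac{U^0}{2z}+O(z^{-2}),$$
locally uniformly in $\tau$. Integrate the difference in $\tau$ and compare with the previous expansion. We obtain $U-U^0=2\gamma'$. By (5.3), this is (1.3).

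As $\tau\to+\infty$, the Hilbert-Schmidt norm of $F$ on $(\tau,\infty)$ tends to zero. So $\|\Omega_\tau^{-1}\|\le2$ for large $\tau$. By (5.3) and Lemma 5.1, $\gamma=O(1/\tau)$ and
$$\gamma'=\frac d{d\tau}F(\tau,\tau)-2\langle\partial_\tau F_\tau,\Omega_\tau^{-1}F_\tau\rangle+\gamma^2=O(\tau^{-2}).$$
This is (1.4).

Finally, for fixed $\lambda$ we have $\|\chi_\lambda\|_{L^2(\tau,\infty)}=O(\tau^{-1/2}|\chi_\lambda(\tau)|)$. So $\psi=[\chi_\lambda]=\chi_\lambda(\tau)(1+O(\tau^{-2}))$. Together with Section 4 and Proposition 3.5, this proves Theorems 1.1, 1.2 and 1.6. ∎

## 6 Lax pair and nonlinear differential equations

### 6.1 Darboux relations

For finite $n$, let $f$ and $h$ be the logarithmic derivatives of the two functions in (2.5), regarded as functions of $t$. By (2.2),
$$U_{n,\alpha+1}=U_{n,\alpha}-2f'-1,\qquad U_{n-1,\alpha+\theta}=U_{n,\alpha}-2h'.$$
Monic differential operators of the same order with the same kernel coincide, so
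$$(\partial-f)\mathsf A_{n,\alpha}=\mathsf A_{n,\alpha+1}(\partial+t/2),\qquad(\partial+h)\mathsf A_{n-1,\alpha+\theta}=\mathsf A_{n,\alpha}.$$

The limits of the functions in (2.5) are nonnegative and nontrivial solutions, so they are positive. Hence $f_\alpha$ and $h_\alpha$ are real analytic on $\mathbb R$. We also have $t_n-t_{n-1}\to0$ and
$$\Lambda_{n,\alpha}(\lambda)=\Lambda_{n,\alpha+1}(\lambda-1),\qquad\Lambda_{n,\alpha}/\Lambda_{n-1,\alpha+\theta}\to\sqrt\theta.$$
Letting $n\to\infty$ gives, for every real $\theta>1$,
$$\begin{aligned}U_\alpha&=f_\alpha'+f_\alpha^2,&U_{\alpha+1}+1&=-f_\alpha'+f_\alpha^2,&(\partial-f_\alpha)\psi_+^\alpha(\lambda)&=\lambda\psi_+^{\alpha+1}(\lambda-1),\\ U_\alpha+\alpha+1&=h_\alpha'+h_\alpha^2,&U_{\alpha+\theta}+\alpha+1&=-h_\alpha'+h_\alpha^2,&(\partial+h_\alpha)\psi_+^{\alpha+\theta}(\lambda)&=-\sqrt\theta\,\psi_+^\alpha(\lambda).\end{aligned}\tag{6.1}$$

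### 6.2 Proof of Theorem 1.3

**Part 1.** Since $p=q\theta$, the chain consisting of $p$ steps $\alpha\to\alpha+1$ and then $q$ steps $\alpha\to\alpha-\theta$ closes. Put
$$\begin{aligned}\mathsf H_j&=H_{\alpha+j}+j,&e_j&=j&&(0\le j<p),\\ \mathsf H_{p+i}&=H_{\alpha+(q-i)\theta}+p,&e_{p+i}&=(i+1)\theta-\alpha-1&&(0\le i<q),\end{aligned}$$
and let $\mathsf H_N=H+p$ and $e_N=p$. By (6.1), for $0\le j<N$,
$$\mathsf H_j=(-\partial+v_j)(\partial+v_j)+e_j,\qquad\mathsf H_{j+1}=(\partial+v_j)(-\partial+v_j)+e_j.$$
This gives the differential equations in (1.8), with $\varepsilon_j=e_{j+1}-e_j$.

By (1.4) and the Liouville-Green approximation, a solution of $H\psi=\lambda\psi$ that decays at $\pm\infty$ has logarithmic derivative $-\omega_\pm\tau/2+O(1/\tau)$ there. A solution that grows has the opposite sign. The function $\psi_+(\cdot,0)$ decays at both ends. The function $\psi_+(\cdot,-\nu_0)$ decays at $+\infty$ and grows at $-\infty$. This proves the asymptotics of the $v_j$.

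Summing the equations shows that $\sum v_j-p\tau/2$ is constant. The constant is zero by the asymptotics at $-\infty$, because $N\omega_-=p$.

**Part 2.** The equation $H\phi=x\partial_x\phi$ holds term by term. The factorizations give $\mathcal LH=(H+p)\mathcal L$. By (6.1),
$$\mathcal L\psi_+(\lambda)=(-\sqrt\theta)^q\,\lambda(\lambda-1)\cdots(\lambda-p+1)\,\psi_+(\lambda-p).$$
Summing over $\lambda=k$ proves (1.9).

The coefficient of $\partial^{N-1}$ in $L$ is $\sum(v_j-\omega_-\tau/2)=0$. Conjugating $H$ in the same way gives
$$\hat H=-M+\omega_-\tau\partial,\qquad M=\partial^2-(U-U^0_-)-\beta/2,\tag{6.2}$$
where $\beta=(\theta-2\alpha-2)/(\theta+1)$. The relation $[\hat H,L]=-pL$ becomes
$$[M,L]=\omega_-\big(NL+[\tau\partial,L]\big)=\omega_-\sum_{i=2}^N(\tau u_i'+iu_i)\partial^{N-i}.$$
The right side has order at most $N-2$. This forces $M-(L^{2/N})_+$ to be constant, and (1.10) follows.

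**Part 3.** Suppose that $[H,\mathcal L]=-d\mathcal L$, with $\mathcal L\ne0$ and $d\neq0$. Then $\mathcal L\psi_+(\lambda)$ solves $H\psi=(\lambda-d)\psi$. So
$$\Delta(\lambda)=\operatorname{Wr}\big(\psi_+(\lambda-d),\mathcal L\psi_+(\lambda)\big)$$
is entire and independent of $\tau$.

A fixed shift of $\lambda$ changes $|T_+|$ by at most a power of $|z|$. So (3.6) gives an $M_0$ such that
$$|\Delta|\le C_\tau|z|^{M_0}|T_+(0,z)|^2e^{-2\tau\operatorname{Re}z}\qquad\text{for every real }\tau.$$
The function $\Delta/(z^{M_0}T_+(0,z)^2)$ is thus bounded and holomorphic in $\operatorname{Re}z\ge1$. It decays faster than any exponential along the positive axis. Such a function vanishes identically.

The same argument applies to $\psi_-$. Hence $\mathcal L\psi_\pm(\lambda)=\rho_\pm(\lambda)\psi_\pm(\lambda-d)$ with entire $\rho_\pm$. By (3.6) the $\rho_\pm$ grow polynomially, so they are polynomials. They are nonzero, because $\mathcal L$ cannot annihilate an infinite dimensional space of analytic functions.

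For large integers $k$, the functions $\psi_+(k-d)$ and $\psi_-(k-d)$ are therefore proportional. So $d$ is an integer. Now (1.5) gives
$$\frac{\Gamma(a(k))}{\Gamma(a(k)-d/\theta)}=(-1)^d\frac{\rho_-(k)}{\rho_+(k)}.$$
The left side grows like $k^{d/\theta}$, and the right side like an integer power of $k$. So $d/\theta$ is a nonzero integer, and $\theta$ is rational. ∎

### 6.3 Proof of Theorem 1.4

We use two results of [WX].

The first is the solvability and expansion of their RH problem [WX, Theorem 1.9 and Proposition 6.1]. The solution $\Phi$ is invertible and analytic in $\tau$. As $s$ runs over the $(\theta+1)$-th roots of $-\xi$, its columns have the expansions
$$\Big(I+\sum_{j\ge1}M_j(\tau)\xi^{-j}\Big)(1,s,\dots,s^\theta)^T\,e(s),\qquad e(s)=e^{\tau s-s^2/(2\omega_-)}.$$
The jumps are constant. Near $0$, $\Phi$ is an invertible analytic matrix times an explicit factor independent of $\tau$. From the form of that factor, $\Phi_\tau\Phi^{-1}$ and $\xi\Phi_\xi\Phi^{-1}$ are entire.

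The entries of $\vec y$ are therefore $e(s)(1+b_1(\tau)/s+\cdots)$, with $b_1=-(M_1)_{0,\theta}$. We have $\theta\xi\partial_\xi=\omega_-s\partial_s$. Put
$$\tilde H=-\partial^2+\omega_-\tau\partial+2b_1'+\beta/2.$$
Direct substitution gives $(\tilde H-\theta\xi\partial_\xi-\beta/2)\vec y=O(s^{-1})e(s)$. Cancelling powers of $s$ one at a time gives a monic operator $\tilde L$ of order $\theta+1$ with $(\tilde L+\xi)\vec y=O(s^{-1})e(s)$.

Multiplied on the right by $\Phi^{-1}$, each of these two rows is entire and tends to zero at infinity. So both rows vanish. Since $\phi^{(\tau)}(x)$ is $(-x)^{\beta/2}$ times a linear combination of the entries of $\vec y(x^\theta)$, we get
$$\tilde H\phi^{(\tau)}=x\partial_x\phi^{(\tau)},\qquad\tilde L\phi^{(\tau)}=-x^\theta\phi^{(\tau)}.\tag{6.3}$$
It remains to show that $\tilde H=\hat H$ and $\tilde L=L$.

The second result is [WX, Theorem 1.5], applied to $V(x)=x^2-2\sqrt{2/\theta}\,x$. Consider the weight $x^\alpha e^{-nV(x)/t'}$, with $t'=1-\sqrt{A_1/n}\,\tau$. The theorem says that the biorthogonal polynomial of degree $n$, multiplied by $e^{-nV/t'}$ and suitably normalized, converges to $\phi^{(\tau)}$ on the scale $(\rho n)^{-(\theta+1)/(2\theta)}$.

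For this $V$, their function $N_{\rm in}(s)$ is $\theta(s+1)^2$. Their constants are therefore
$$A_1=\theta,\qquad c=\sqrt{\theta/2},\qquad\rho=\theta c^{-2\theta/(\theta+1)}.$$
The dilation by $\sqrt{2n/t'}$ turns their weight into that of (1.1), with
$$t=2\sqrt{n/(\theta t')}=t_n+\tau+o(1).$$
It turns their scale into $\theta^{-1/(2\theta)}\delta_n(1+o(1))$. Comparing with (2.6) and Section 4.2, we obtain
$$\phi^{(\tau)}(x)=C(\tau)\,e^{\omega_-\tau^2/4}\phi(\tau,\theta^{-1/(2\theta)}x).$$
Setting $x=0$ shows that $C$ is analytic. It is not identically zero, because $\phi^{(\tau)}$ is not.

Let $\hat\psi_k=e^{\omega_-\tau^2/4}\psi_+(\cdot,k)$. By (6.3), $\tilde H(C\hat\psi_k)=kC\hat\psi_k$, while $\hat H\hat\psi_k=k\hat\psi_k$. So the first order operator
$$\tilde HC-C\hat H=-2C'\partial+\cdots$$
annihilates the independent analytic functions $\hat\psi_0$ and $\hat\psi_1$. It must vanish. Hence $C$ is constant and $\tilde H=\hat H$.

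Finally, (1.9) gives $L\phi^{(\tau)}=-x^\theta\phi^{(\tau)}$. By (6.3), $\tilde L-L$ annihilates every $\hat\psi_k$, so $\tilde L=L$. ∎

**Remark 6.1.** By (6.2), we have also shown that $U=U^0_--2\frac d{d\tau}(M_1)_{0,\theta}$. For $\theta=2$, formula (1.3) therefore gives the Chazy transcendent of [WX, Theorem 1.11] through its derivative.

## Appendix A Parabolic cylinder functions

The following facts are classical; see [Er, Chapter VIII] and, for large order, [Ol]. The function $D_\lambda(t)$ is entire in both variables and solves $-f''+(t^2/4-1/2)f=\lambda f$. As $t\to+\infty$, $D_\lambda(t)\sim t^\lambda e^{-t^2/4}$. We have $\operatorname{Wr}(D_\lambda(t),D_\lambda(-t))=W(\lambda)$ and $D_k(-t)=(-1)^kD_k(t)$ for $k\in\mathbb N_0$. Moreover,
$$e^{tx-x^2/2}=e^{t^2/4}\sum_{k\ge0}\frac{x^k}{k!}D_k(t),\qquad(\partial+t/2)D_\lambda=\lambda D_{\lambda-1},\tag{A.1}$$
$$\int_{\mathbb R}D_k^2=\sqrt{2\pi}\,k!,\qquad S(\lambda)=\tilde S(\lambda)\cos\frac{\pi\lambda}2,\qquad\tilde S(\lambda)=\frac{2^{\lambda/2}}{\sqrt\pi}\Gamma\Big(\frac{1+\lambda}2\Big).\tag{A.2}$$

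By Stirling's formula,
$$2^{-1/2}z^\lambda e^{-\lambda/2}(1+O(1/\lambda))=\begin{cases}S(\lambda),&|\arg z|\le\pi/3,\\ \frac12\tilde S(\lambda)e^{\pm\pi i\lambda/2},&z=\pm i\sqrt\lambda,\ |\arg\lambda|\le2\pi/3.\end{cases}\tag{A.3}$$

For each $\delta>0$, as $\lambda\to\infty$ with $|\arg(-\lambda)|\le\pi-\delta$, and locally uniformly in $t\in\mathbb C$,
$$D_\lambda(t)=D_\lambda(0)\,e^{-t\sqrt{-\lambda}}\big(1+O(|\lambda|^{-1/2})\big).\tag{A.4}$$

The connection formula is
$$D_\lambda(-t)-e^{\mp\pi i\lambda}D_\lambda(t)=W(\lambda)\,e^{\mp\pi i(\lambda+1)/2}D_{-\lambda-1}(\mp it).\tag{A.5}$$
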